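\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Relative symplectic cohomology and products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Relative symplectic cohomology carries a K\"unneth morphism. Dickstein and Ganor asked exactly when it is injective or surjective, and whether it fits into a short exact sequence. We answer both questions for arbitrary compact sets, in products that are monotone or symplectically aspherical. The morphism is injective if and only if one factor has torsion of bounded exponent. Over the Novikov field it is surjective if and only if one factor is finite dimensional. In general it factors through a short exact sequence built from derived completion. The classical K\"unneth formula holds whenever one of the sets lies in $\mathbb{C}P^n$, while in a product of surfaces of genus two the morphism can be neither injective nor surjective.
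\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varolgunes \cite{V1,V2} associates to a compact subset $K$ of a closed symplectic manifold a module $SH(K)$ over the Novikov ring $\Lambda_0$, its relative symplectic cohomology. This invariant has a Mayer--Vietoris sequence for Poisson commuting sets, it characterizes heavy sets \cite{MSV}, and it defines the ideal-valued quasi-measures of \cite{DGPZ}. It is also hard to compute, so one would like to know its value on a product.

For Liouville domains, Oancea \cite{Oa} proved a K\"unneth formula of the usual form by working with split Hamiltonians. The relative theory has an extra feature, namely that its chain complex is completed before cohomology is taken. Groman \cite{Gr} proved a K\"unneth formula for \emph{reduced} symplectic cohomology, in which the boundaries are replaced by their closure and the tensor product is completed. This reduction discards all torsion. For the unreduced theory, Varolgunes \cite[Section 4.3]{V1} constructed a morphism
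\begin{equation}\label{eq:kappa}
\kappa\colon SH(K)\otimes_{\Lambda_0}SH(K')\longrightarrow SH(K\times K'),
\qquad K\subset M,\quad K'\subset M',
\end{equation}
and showed that it is an isomorphism when $K=M$ and $K'=M'$. Dickstein and Ganor \cite[Section 1.7.2]{DG} point out that it is not an isomorphism in general. They ask for exact conditions under which it is injective or surjective, or for a K\"unneth short exact sequence containing it. We give both.

We work in the classical setting of Assumption \ref{ass:monotone}, so $M\times M'$ is monotone or symplectically aspherical. The compact sets $K$ and $K'$ are arbitrary.

\subsection{The K\"unneth morphism}
Let $\Lambda=\Lambda_0[T^{-1}]$ be the Novikov field. We say that $K$ has \emph{bounded torsion} if a single power $T^b$ annihilates the torsion submodule of $SH(K)$. We say that $K$ has \emph{finite rank} if $SH(K)\otimes\Lambda$ is finite dimensional. The second property implies the first (Lemma \ref{lem:closed}).

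\begin{theorem}\label{thm:criteria}
Let $K\subset M$ and $K'\subset M'$ be compact.
\begin{enumerate}
\item $\kappa$ is injective if and only if at least one of $K,K'$ has bounded torsion. The same condition is equivalent to the injectivity of $\kappa\otimes\Lambda$.
\item $\kappa\otimes\Lambda$ is surjective if and only if at least one of $K,K'$ has finite rank.
\item $\kappa$ is surjective if and only if at least one of $K,K'$ has finite rank and $\Tor_1^{\Lambda_0}(SH(K),SH(K'))=0$.
\end{enumerate}
In particular, over either $\Lambda_0$ or $\Lambda$, the K\"unneth morphism is bijective as soon as it is surjective.
\end{theorem}

To describe $SH(K\times K')$ in the remaining cases, we use the derived functors of $T$-adic completion \cite{GM},
\[
L_0N=\Ext^1_{\Lambda_0}(\Lambda/\Lambda_0,N),\qquad
L_1N=\Hom_{\Lambda_0}(\Lambda/\Lambda_0,N).
\]
Write $\dv N$ for the largest submodule $D\subset N$ with $TD=D$, and $[1]$ for the shift of the $\Z/2$-grading.

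\begin{theorem}\label{thm:sequence}
Put $S=SH(K)$ and $S'=SH(K')$. There is a short exact sequence
\begin{equation}\label{eq:ses}
0\to L_0(S\otimes S')\to SH(K\times K')\to\mathcal T\to0,
\end{equation}
whose last term is an extension
\begin{equation}\label{eq:tor}
0\to L_0\Tor_1(S,S')[1]\to\mathcal T\to L_1(S\otimes S')[1]\to0 .
\end{equation}
The map $\kappa$ is the composition of $S\otimes S'\to L_0(S\otimes S')$ with the injection in \eqref{eq:ses}, and $\ker\kappa=\dv(S\otimes S')$. If $K$ or $K'$ has finite rank, there is an exact sequence
\begin{equation}\label{eq:classical}
0\to S\otimes S'\xrightarrow{\ \kappa\ }SH(K\times K')\to\Tor_1(S,S')[1]\to0 .
\end{equation}
\end{theorem}

Bounded torsion says that a certain differential between Banach spaces has closed range. That closed range gives a K\"unneth formula is a familiar principle for complexes of topological vector spaces, going back to Grothendieck. The work here lies in retaining the torsion, and in proving that the conditions of Theorem \ref{thm:criteria} are necessary.

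\subsection{Two geometric cases}
Shelukhin's bound on the boundary depth \cite{Sh} gives manifolds in which every compact set has finite rank. They include the projective spaces studied in \cite{DG}.

\begin{corollary}\label{cor:semisimple}
Suppose that $M$ is simply connected and monotone, with semisimple even quantum homology; for example, $M=\mathbb{C}P^n$. Then \eqref{eq:classical} is exact, and $\kappa\otimes\Lambda$ is an isomorphism, for all compact $K\subset M$ and $K'\subset M'$.
\end{corollary}

On other manifolds both conditions can fail, even for very simple sets.

\begin{theorem}\label{thm:examples}
Let $\Sigma$ be a closed surface of genus two, let $\gamma\subset\Sigma$ be an essential separating circle, and let $A$ be a thin closed annulus with $\gamma$ as one boundary component.
\begin{enumerate}
\item The circle $\gamma$ has infinite rank. Hence the K\"unneth morphism of $(\gamma,\gamma)$ is not surjective, even over $\Lambda$.
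\item The set $K=(A\times\gamma)\cup(\gamma\times A)\subset\Sigma\times\Sigma$ has unbounded torsion. Hence the K\"unneth morphism of $(K,K)$ is neither injective nor surjective, even over $\Lambda$.
\end{enumerate}
\end{theorem}

Section \ref{sec:floer} recalls the definitions. Section \ref{sec:sequence} proves Theorem \ref{thm:sequence} and the sufficiency of the conditions in Theorem \ref{thm:criteria}. The two geometric cases are treated in Sections \ref{sec:depth} and \ref{sec:examples}. The proof of necessity is deferred to Section \ref{sec:necessity}, and the facts we need about Banach spaces are collected in the appendix.

\section{Floer theory over the Novikov ring}\label{sec:floer}

\subsection{Coefficients}
The Novikov field is
\[
\Lambda=\Big\{\sum_i a_iT^{\lambda_i}\ :\ a_i\in\Q,\ \lambda_i\in\R,\ \lambda_i\to+\infty\Big\}.
\]
It is complete for the absolute value with $|T^\lambda|=e^{-\lambda}$. Its valuation ring is $\Lambda_0$, with maximal ideal $\mm$. Unless stated otherwise, tensor products and $\Tor$ are over $\Lambda_0$, and complexes are $\Z/2$-graded.

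Over a valuation ring, torsion-free modules are flat. Thus for torsion-free complexes $X,X'$ we have the algebraic K\"unneth sequence \cite[Theorem 3.6.3]{We}
\begin{equation}\label{eq:algebraic}
0\to H(X)\otimes H(X')\to H(X\otimes X')\to\Tor_1(H(X),H(X'))[1]\to0 .
\end{equation}

\subsection{Completion}
For a torsion-free complex $X$, put $\widehat X=\varprojlim X/T^nX$. We use the following standard facts \cite{GM,St}.

\begin{enumerate}
\item[(C1)] A short exact sequence $0\to N_1\to N_2\to N_3\to0$ induces an exact sequence
\[
0\to L_1N_1\to L_1N_2\to L_1N_3\to L_0N_1\to L_0N_2\to L_0N_3\to0 .
\]
\item[(C2)] The natural map $N\to L_0N$ has kernel $\dv N$. We have $L_1N=0$ if $\dv N=0$, and also if the torsion of $N$ is bounded. Both $L_0$ and $L_1$ vanish on $\Lambda$-vector spaces.
\item[(C3)] For a torsion-free complex $X$ there is a natural exact sequence
\[
0\to L_0H(X)\to H(\widehat X)\to L_1H(X)[1]\to0 .
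\]
The composition $H(X)\to L_0H(X)\to H(\widehat X)$ is induced by $X\to\widehat X$.
\end{enumerate}
By (C3), completion preserves quasi-isomorphisms of torsion-free complexes, and $L_0N=\widehat N$ for a torsion-free module $N$. We write $X\hot X'$ for the completion of $X\otimes X'$.

\subsection{Relative symplectic cohomology}

\begin{assumption}\label{ass:monotone}
The manifolds $M$ and $M'$ are closed, and there is one constant $\tau>0$ such that $[\omega]=\tau c_1$ on the second homotopy groups of both.
\end{assumption}

This allows either factor to be symplectically aspherical. Our sign convention is $\omega(X_H,\cdot)=dH$. For a non-degenerate Hamiltonian $H$, let $CF(H)$ be the free $\Lambda_0$-module on all one-periodic orbits. The differential, and the continuation map of a monotone homotopy, count a cylinder $u$ from $x_{\rm in}$ to $x_{\rm out}$ with weight $T^{E(u)}$, where
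\begin{equation}\label{eq:energy}
E(u)=\int u^*\omega+\int_{S^1}H_{\rm out}(t,x_{\rm out}(t))\,dt-\int_{S^1}H_{\rm in}(t,x_{\rm in}(t))\,dt\ \ge\ 0 .
\end{equation}

Given a compact set $K$, choose non-degenerate Hamiltonians $H_1\le H_2\le\cdots$ which are negative on $K$, tend to $0$ on $K$, and tend to $+\infty$ off $K$. Let $SC(K)$ be the completion of the mapping telescope of
\[
CF(H_1)\to CF(H_2)\to\cdots,
\]
and set $SH(K)=H(SC(K))$. We need two results from \cite{V2}. First, $SH(K)$ is independent of the choices, and continuation defines restriction maps to compact subsets. Second, suppose that $K_1,K_2$ are preimages of closed sets under one smooth map $M\to\R^k$ with Poisson commuting components. Then there is an exact triangle
\begin{equation}\label{eq:mv}
SH(K_1\cup K_2)\to SH(K_1)\oplus SH(K_2)\to SH(K_1\cap K_2)\xrightarrow{[1]},
\end{equation}
whose second map is the difference of the restriction maps.

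\subsection{Product manifolds}
The next statement is implicit in the construction of $\kappa$ in \cite{V1}. It is the only Floer theory that enters Theorems \ref{thm:criteria} and \ref{thm:sequence}.

\begin{proposition}\label{prop:split}
There is an isomorphism $SH(K\times K')\cong H\big(SC(K)\hot SC(K')\big)$.
\end{proposition}

\begin{proof}
Let $H_i$ and $H_i'$ be sequences as above for $K$ and $K'$. The split Hamiltonians $H_i\oplus H_i'$ increase with $i$ and are non-degenerate. They are negative on $K\times K'$ and tend to $0$ there. At any other point, one summand tends to $+\infty$ and the other is bounded below. So they compute $SH(K\times K')$.

Use product almost complex structures and split homotopies. A solution of Floer's equation is then a pair of solutions, it is regular, and both its index and its energy \eqref{eq:energy} are additive. A rigid trajectory has one stationary component, and a rigid continuation cylinder is a pair of rigid continuation cylinders. Therefore
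\[
CF(H_i\oplus H_i')=CF(H_i)\otimes CF(H_i'),
\]
and the continuation maps are tensor products.

Let $X,X',X''$ be the telescopes for $K,K',K\times K'$, and put $Y=\varinjlim CF(H_i)$ and $Y'=\varinjlim CF(H_i')$. A telescope maps quasi-isomorphically to the corresponding direct limit. Using \eqref{eq:algebraic}, we obtain quasi-isomorphisms of torsion-free complexes
\[
X''\longrightarrow Y\otimes Y'\longleftarrow X\otimes X'.
\]
Now complete. The completion of $X\otimes X'$ is $\widehat X\hot\widehat{X'}$.
\end{proof}

Under this isomorphism, the K\"unneth morphism is $\kappa([x]\otimes[x'])=[x\otimes x']$.

\section{The K\"unneth sequence}\label{sec:sequence}

\subsection{Banach complexes}
Throughout this section and Section \ref{sec:necessity}, we write
\[
C=SC(K),\qquad V=C\otimes\Lambda,\qquad S=H(C),
\]
and use primes for $K'$. The complex $C$ is the completion of a countably generated free complex. So $V$ is a Banach space with a countable orthonormal basis, its unit ball is $C$, and $\|d\|\le1$. Let $Z\subset V$ be the closed subspace of cycles. The Banach complex $(C\hot C')\otimes\Lambda$ is denoted by $V\hot V'$, and its differential by $D$.

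A \emph{lattice} is a bounded $\Lambda_0$-submodule with non-empty interior in a Banach space of countable type.

\begin{lemma}\label{lem:closed}
\begin{enumerate}
\item $S$ has bounded torsion if and only if $dV$ is closed.
\item In that case $S/\mathrm{torsion}$ is a lattice in $H(V)$, and $V$ is homotopy equivalent to $H(V)$ through bounded maps and homotopies.
\item If $H(V)$ is finite dimensional, then $dV$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
The torsion submodule of $S$ is $(C\cap dV)/dC$. It is annihilated by $T^b$ exactly when every element of $dV$ of norm at most $1$ has a primitive of norm at most $e^b$. By the open mapping theorem, such a $b$ exists if and only if $dV$ is closed. This proves (1).

If $dV$ is closed, then $H(V)=Z/dV$ is a Banach space of countable type, and $S/\mathrm{torsion}$ is the image of the unit ball of $Z$. Choose closed graded complements $V=Z\oplus W$ and $Z=dV\oplus U$. Then $d\colon W\to dV$ has a bounded inverse, which contracts $W\oplus dV$. This proves (2).

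For (3), write $Z=dV\oplus U$ algebraically, with $U$ finite dimensional. The map $(V/Z)\oplus U\to Z$ is a continuous bijection of Banach spaces. It is therefore a homeomorphism, and $dV$ is closed.
\end{proof}

\subsection{Divisible submodules}

\begin{lemma}\label{lem:nodiv}
We have $\dv S=0$. Moreover, $\dv(S\otimes N)=0$ for every lattice $N$.
\end{lemma}

\begin{proof}
Let $[z_0]\in\dv S$. There are cycles $z_n\in C$ and chains $u_n\in C$ such that $z_n=Tz_{n+1}+du_n$ for all $n\ge0$. Since $C$ is complete, $z_0=d\big(\sum_nT^nu_n\big)$. So $\dv S=0$.

Let $N$ be a lattice in a Banach space $U$ with unit ball $U_1$. Choose $c$ with $T^cU_1\subset N\subset T^{-c}U_1$. Take an element $y=\sum_is_i\otimes n_i$ of $\dv(S\otimes N)$, and let $E$ be the $\Lambda$-span of the $n_i$. By (B2) and (B3) of the appendix, $E$ has a basis of unit vectors $e_j$ whose coordinate functionals extend to functionals $\phi_j$ on $U$ of norm at most $e^2$. Then $\psi_j=T^{c+2}\phi_j$ maps $N$ into $\Lambda_0$, the vector $T^ce_j$ lies in $N$, and
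\[
T^{2c+2}y=\sum_j(1\otimes\psi_j)(y)\otimes T^ce_j .
\]
Each $(1\otimes\psi_j)(y)$ lies in $\dv S=0$. So $T^{2c+2}$ annihilates $\dv(S\otimes N)$. As this module is divisible, it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sequence}}
Let $X=C\otimes C'$. By Proposition \ref{prop:split}, $SH(K\times K')=H(\widehat X)$.

We first show that $L_1\Tor_1(S,S')=0$. The flat resolution
\[
0\to dC\to Z\cap C\to S\to0
\]
embeds $\Tor_1(S,S')$ in $dC\otimes S'$. The module $dC\cong C/(Z\cap C)$ is the image of the unit ball in $V/Z$, so it is a lattice. Lemma \ref{lem:nodiv}, applied to $S'$, gives $\dv\Tor_1(S,S')=0$. The claim follows from (C2).

Now apply (C1) to the sequence \eqref{eq:algebraic} for $C$ and $C'$. We obtain an isomorphism $L_1H(X)\cong L_1(S\otimes S')$ and an exact sequence
\[
0\to L_0(S\otimes S')\to L_0H(X)\to L_0\Tor_1(S,S')[1]\to0 .
\]
Combined with (C3), this shows that $L_0(S\otimes S')$ injects into $H(\widehat X)$, with cokernel $\mathcal T$ as in \eqref{eq:tor}. The factorization of $\kappa$ follows from (C3) and naturality, and the formula for its kernel follows from (C2).

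Finally, suppose that $K'$ has finite rank. The map $X\to\widehat X$ is an isomorphism modulo $T$, and both complexes are torsion-free. So $T$ acts invertibly on the cohomology of its cone $Q$, and $H(Q)=H(Q\otimes\Lambda)$. The complex $Q\otimes\Lambda$ is the cone of
\[
V\otimes_\Lambda V'\to V\hot V'.
\]
By Lemma \ref{lem:closed}, we may replace $V'$ on both sides by the finite-dimensional space $H(V')$, and the map then becomes an isomorphism. Thus $H(X)=H(\widehat X)$, and \eqref{eq:classical} is the sequence \eqref{eq:algebraic}. The case in which $K$ has finite rank is symmetric. \qed

\subsection{Injectivity}

\begin{proposition}\label{prop:injective}
If $K$ or $K'$ has bounded torsion, then $\kappa$ is injective.
\end{proposition}

\begin{proof}
Suppose that $T^b$ annihilates the torsion submodule $P'$ of $S'$. Consider the exact sequence
\[
S\otimes P'\to S\otimes S'\to S\otimes(S'/P')\to0 .
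\]
By Lemma \ref{lem:closed}, $S'/P'$ is a lattice. Lemma \ref{lem:nodiv} then shows that $\dv(S\otimes S')$ maps to zero in the last term. So it lies in the image of $S\otimes P'$, and is annihilated by $T^b$. Being divisible, it is zero. By Theorem \ref{thm:sequence}, it is the kernel of $\kappa$.
\end{proof}

\section{Manifolds with bounded boundary depth}\label{sec:depth}

The boundary depth of a non-degenerate Hamiltonian $H$ is the largest torsion exponent of the cohomology of $CF(H)$; see \cite{UZ,Sh}. Shelukhin \cite[Theorem B]{Sh} proves that it is bounded independently of $H$ on a closed monotone manifold with semisimple even quantum homology. His theorem concerns contractible orbits, which is why Corollary \ref{cor:semisimple} assumes that $M$ is simply connected. The corollary follows from Theorem \ref{thm:sequence} and the next statement.

\begin{proposition}
Suppose that $T^b$ annihilates the torsion of $H(CF(H))$ for every non-degenerate $H$ on $M$. Then every compact $K\subset M$ satisfies
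\[
\dim_\Lambda SH(K)\otimes\Lambda\le\dim H^*(M;\Q).
\]
\end{proposition}

\begin{proof}
Let $r=\dim H^*(M;\Q)$, and let $N=\varinjlim H(CF(H_i))$ be the cohomology of the telescope. Over $\Lambda$, Floer cohomology has dimension $r$ and continuation maps are isomorphisms. So $N$ has rank $r$.

A torsion element of $N$ is represented by a torsion element at some finite stage. Hence the torsion submodule $P\subset N$ is annihilated by $T^b$. By (C2) and (C3), $SH(K)=L_0N$. Put $F=N/P$. By (C1), the sequence
\[
L_0P\to SH(K)\to\widehat F\to0
\]
is exact, and its first term is annihilated by $T^b$.

It remains to bound the rank of $\widehat F$. On $F\otimes\Lambda\cong\Lambda^r$, consider the seminorm $\inf\{|\lambda|:v\in\lambda F\}$. Its null space is $U_0=\bigcap_nT^nF$. The module $F/U_0$ lies between the open and closed unit balls of the normed space $\Lambda^r/U_0$. This space is finite dimensional, hence complete, and $F/U_0$ is an open subgroup of it, hence closed. Therefore $\widehat F=F/U_0$, which has rank at most $r$.
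\end{proof}

\section{Subsets of a product of surfaces}\label{sec:examples}

\subsection{Annuli}
After rescaling the area form, we may identify a neighborhood of $\gamma$ with $(\R/\Z)\times(-1,1)$, so that $\omega=dq\wedge dp$ and $\gamma=\{p=0\}$. For $0\le\delta\le\frac14$, let $A_\delta=\{0\le p\le\delta\}$. Thus $A_0=\gamma$.

All Floer maps preserve the free homotopy class of an orbit, so each class determines a direct summand of $SH$. We indicate the class of $\gamma^m$ by a subscript $m$. These classes are distinct for distinct $m$.

\begin{lemma}\label{lem:annulus}
For $m\ge1$ there are isomorphisms
\begin{align*}
SH(A_\delta)_m&\cong T^{m\delta}\mm\otimes_\Q H^*(S^1;\Q),\\
SH(A_\delta\times A_{\delta'})_{(m,m)}&\cong T^{m(\delta+\delta')}\mm\otimes_\Q H^*(S^1\times S^1;\Q),
\end{align*}
under which the restriction maps are the inclusions.
\end{lemma}

\begin{proof}
Choose a smooth function $g\colon\R\to[0,1]$ which equals $0$ on $(-\infty,0]$ and $1$ on $[\frac12,\infty)$, with $g''>0$ on $(0,\frac14)$ and $g''<0$ on $(\frac14,\frac12)$. Put
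\[
h_{s,\delta}(p)=s\big(g(p-\delta)+g(-p)\big)-\frac1s ,
\]
and extend it to $\Sigma$ by a constant. This function increases with $s$ and is non-increasing in $\delta$. As $s\to\infty$, small non-degenerate perturbations of it compute $SH(A_\delta)$.

Every map from a torus to $\Sigma$ has degree zero. So on the class of $\gamma^m$ there is a single-valued action $\mathcal A$, and the energy \eqref{eq:energy} equals $\mathcal A(x_{\rm out})-\mathcal A(x_{\rm in})$. The orbits of $h=h_{s,\delta}$ in this class occur where $h'(p)=m$, and their action is $h(p)-mp$. For large $s$ they form exactly two circles.

The \emph{lower} circle lies at $p=\delta+\epsilon$, where $\epsilon\in(0,\frac14)$ solves $sg'(\epsilon)=m$. We have $\epsilon\to0$ as $s\to\infty$. By convexity, $0\le sg(\epsilon)\le m\epsilon$. The action $a_s$ of this circle therefore satisfies
\begin{equation}\label{eq:lower}
-m(\delta+\epsilon)-\frac1s\ \le\ a_s\ \le\ -m\delta-\frac1s .
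\end{equation}
The action of the \emph{upper} circle is at least the value of $h(p)-mp$ at $p=\delta+\frac14$. It tends to $+\infty$ with $s$, uniformly in $\delta$. From now on, $s$ is so large that the upper action is positive.

Perturb $h$ so that each circle splits into two orbits, with actions changed by less than $\frac1{2s}$. The orbits of positive action span a subcomplex $CF^+$, which all continuation maps and homotopies preserve. Since the upper action tends to infinity, every element of $CF^+$ becomes divisible by $T$ at a later stage. Thus $\varinjlim CF^+$ is a complex of $\Lambda$-vector spaces. By (C2) and (C3), its telescope becomes acyclic after completion. We may therefore compute with the quotients $CF^-=CF/CF^+$.

If we set $T=1$ in $CF^-$, we obtain the Floer complex in the action window $(-\infty,0)$. Its cohomology is the local Floer cohomology of the lower circle. As in the calculation for $T^*S^1$, this is $H^*(S^1;\Q)$; see \cite{CFHW,BO}. In particular, the differential on $CF^-$ vanishes. Zero is never an action value in the connected family $h_{s,\delta}$. Hence monotone continuation maps are isomorphisms on this window \cite[Section 4.5]{BPS}. We use them to identify all the window groups with $H^*(S^1;\Q)$.

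Restoring the weights identifies $CF^-$ with the submodule of $\Lambda\otimes_\Q H^*(S^1;\Q)$ spanned by the elements $T^{-\mathcal A(x)}x$. Continuation maps become inclusions. By \eqref{eq:lower}, the exponents $-\mathcal A(x)$ tend to $m\delta$ from above. So the direct limit is $T^{m\delta}\mm\otimes_\Q H^*(S^1;\Q)$. This module is torsion-free and complete, and the first isomorphism follows from (C3). The restriction maps are induced by continuation from $h_{s,\delta}$ to Hamiltonians with smaller $\delta$, so they too are inclusions.

On $\Sigma\times\Sigma$ use the split Hamiltonians $h_{s,\delta}\oplus h_{s,\delta'}$. For large $s$, an orbit in the class $(m,m)$ has negative action exactly when both of its components are lower orbits. These negative actions tend to $-m(\delta+\delta')$ from below. The window complex is the tensor product of the two window complexes, and the same argument applies.
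\end{proof}

\subsection{Proof of Theorem \ref{thm:examples}}
By Lemma \ref{lem:annulus}, $SH(\gamma)$ has a summand of rank two for every $m\ge1$. So $\gamma$ has infinite rank.

For the second statement, take $A=A_\delta$ with $\delta>0$, and put $K_1=A\times\gamma$ and $K_2=\gamma\times A$. Since $\gamma$ separates, there is a smooth function $\pi\colon\Sigma\to\R$ which equals $p$ on $\{|p|\le\frac12\}$ and satisfies $|\pi|\ge\frac12$ elsewhere. Both $K_i$ are preimages of closed sets under $\pi\times\pi$, whose components Poisson commute. So \eqref{eq:mv} applies, and the cokernel of
\[
SH(K_1)\oplus SH(K_2)\to SH(\gamma\times\gamma)
\]
injects into $SH(K)$. By Lemma \ref{lem:annulus}, the summand of this cokernel in the class $(m,m)$ is
\[
\big(\mm/T^{m\delta}\mm\big)\otimes_\Q H^*(S^1\times S^1;\Q).
\]
This module is torsion, and it is not annihilated by $T^{m\delta/2}$. As $m$ is arbitrary, $K$ has unbounded torsion. It then has infinite rank by Lemma \ref{lem:closed}.

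The statements about the K\"unneth morphism follow from Theorem \ref{thm:criteria}, whose proof we complete next. \qed

\section{Necessity of the conditions}\label{sec:necessity}

\subsection{Outline of the argument}
We work over $\Lambda$, where the K\"unneth morphism is
\[
\kappa_\Lambda\colon H(V)\otimes_\Lambda H(V')\to H(V\hot V').
\]
If neither differential has closed range, each factor contains a non-exact cycle which is a series of boundaries. Each term in the product of two such series has two primitives, one from each factor. Choosing the smaller one gives a convergent primitive for the product, and hence a class in the kernel. This is the first step.

For surjectivity, we use Baire's theorem. If $\kappa_\Lambda$ were onto, every cycle in the unit ball would be approximately a tensor of bounded rank plus the boundary of a bounded chain. The second step constructs functionals which nearly annihilate boundaries. The third step uses them to contradict the bound on the rank.

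\subsection{The first step: a class in the kernel}

\begin{lemma}\label{lem:series}
If $dV$ is not closed, there are $u_1,u_2,\ldots\in V$, all of the same parity, such that
\[
\|u_n\|\le e^{n},\qquad \|du_n\|\le e^{-3n},\qquad \sum_ndu_n\notin dV .
\]
\end{lemma}

\begin{proof}
Let $W$ be a closed graded complement of $Z$. The map $d|_W$ is injective, and it is not bounded below because its image is not closed. So there are $w_n\in W$, all of one parity, with $\|w_n\|=1$ and $\|dw_n\|\le e^{-4n}$. Let $c_0$ be the Banach space of null sequences in $\Lambda$, and define a bounded linear map
\[
x\colon c_0\to V,\qquad x(\lambda)=\sum_n\lambda_nT^{-n}dw_n .
\]
Suppose that $x(\lambda)\in dV$ for every $\lambda$. The map sending $\lambda$ to the unique primitive of $x(\lambda)$ in $W$ has closed graph, so it is bounded. But it sends the $n$th unit vector to $T^{-n}w_n$, which has norm $e^n$. This is a contradiction.

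Hence $x(\lambda)\notin dV$ for some $\lambda$ with $\|\lambda\|\le1$. Take $u_n=\lambda_nT^{-n}w_n$.
\end{proof}

\begin{proposition}\label{prop:kernel}
If $K$ and $K'$ both have unbounded torsion, then $\kappa_\Lambda$ is not injective.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:closed}, we can apply Lemma \ref{lem:series} to both factors. Put $x=\sum_ndu_n$ and $x'=\sum_ldu'_l$. These are non-exact cycles, so $[x]\otimes[x']\ne0$. Define
\[
y=\sum_{n\le l}u_n\otimes du'_l+(-1)^{|x|}\sum_{n>l}du_n\otimes u'_l ,
\]
where $|x|$ is the parity of $x$. The term indexed by $(n,l)$ has norm at most $e^{-2\max(n,l)}$. So the series converges in $V\hot V'$, and
\[
Dy=\sum_{n,l}du_n\otimes du'_l=x\otimes x'. \qedhere
\]
\end{proof}

\subsection{The second step: functionals that nearly annihilate boundaries}

\begin{lemma}\label{lem:dual}
Suppose that $H(V)$ is infinite dimensional. For every $N\ge1$ and $r>0$ there are homogeneous cycles $z_1,\ldots,z_N$ and homogeneous functionals $\phi_1,\ldots,\phi_N$ on $V$ such that
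\[
\|z_i\|\le1,\qquad\|\phi_j\|\le e^2,\qquad\|\phi_j\circ d\|\le e^{2-r},
\]
and such that $\phi_j(z_j)=1$ and $\phi_j(z_i)=0$ for $i<j$.
\end{lemma}

\begin{proof}
Fix a parity in which $H(V)$ is infinite dimensional. Let $U$ be the part of $V$ in that parity, and put $Z_U=Z\cap U$. For $v\in U$ define
\[
\|v\|_r=\inf_u\max\big(\|v-du\|,\ e^{-r}\|u\|\big),
\]
where $u$ has the opposite parity. This is an ultrametric norm, and
\[
e^{-r}\|v\|\le\|v\|_r\le\|v\|,\qquad \|du\|_r\le e^{-r}\|u\|.
\]

We claim that for every finite-dimensional $E\subset Z_U$ there is $z\in Z_U$, with $\|z\|\le1$, whose $\|\cdot\|_r$-distance from $E$ is at least $e^{-1}$. Suppose not. After scaling, every $z\in Z_U$ can then be written as
\[
z=v+du+\tilde z,\qquad v\in E,\quad\|u\|\le e^{r-1}\|z\|,\quad\|\tilde z\|\le e^{-1}\|z\|.
\]
Here $\tilde z\in Z_U$ and $\|v\|\le e^r\|z\|$. Repeat this with $\tilde z$ in place of $z$. The resulting series converge geometrically, so $Z_U\subset E+dV$. This contradicts the choice of parity and proves the claim.

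Choose $z_j$ by applying the claim to the span $E$ of $z_1,\ldots,z_{j-1}$. By (B3) of the appendix, applied to $U/E$, there is a functional $\phi_j$ on $U$ with
\[
\phi_j|_E=0,\qquad\phi_j(z_j)=1,\qquad|\phi_j(v)|\le e^2\|v\|_r .
\]
Extend it by zero to the other parity. The required bounds follow from those for $\|\cdot\|_r$.
\end{proof}

\subsection{The third step: a class outside the image}

\begin{proposition}\label{prop:cokernel}
If $K$ and $K'$ both have infinite rank, then $\kappa_\Lambda$ is not surjective.
\end{proposition}

\begin{proof}
Suppose that it is surjective. Let $\mathcal Z$ be the Banach space of cycles in $V\hot V'$. Then $\mathcal Z$ is the union of the sets
\[
R_n=\Big\{\sum_{a=1}^ny_a\otimes y'_a+Du\ :\ y_a\in Z,\ y'_a\in Z',\ \|u\|\le e^n\Big\}.
\]
By Baire's theorem, the closure of some $R_n$ contains a ball. Since $R_n-R_n\subset R_{2n}$, the closure of $R_{2n}$ contains a closed ball about zero, of radius $e^{-\rho}$ say. After scaling, we conclude the following:

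\smallskip
\noindent $(*)$ Every cycle of norm at most $1$ is a limit of elements $t_0+Du$, where $t_0$ is a sum of $2n$ elementary tensors and $\|u\|\le e^{2n+\rho}$.
\smallskip

Put $N=2n+1$, and choose $r>0$ with $r>4N+2n+\rho$. Apply Lemma \ref{lem:dual} to both factors, obtaining $z_i,\phi_j$ and $z'_i,\phi'_l$. For $t\in V\hot V'$, define an $N\times N$ matrix by
\[
\Psi(t)_{jl}=(\phi_j\otimes\phi'_l)(t).
\]
The entries of $\Psi(t)$ have absolute value at most $e^4\|t\|$. By the Leibniz rule, those of $\Psi(Du)$ have absolute value at most $e^{4-r}\|u\|$.

Take the cycle $t=\sum_{i=1}^Nz_i\otimes z'_i$, which has norm at most $1$. The matrix $\Psi(t)$ is the product of $(\phi_j(z_i))$ with the transpose of $(\phi'_l(z'_i))$. Both are triangular with ones on the diagonal, so $\det\Psi(t)=1$.

By $(*)$, there is a sum $t_0$ of $2n$ elementary tensors such that every entry of $\Psi(t)-\Psi(t_0)$ has absolute value at most
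\[
\eta=e^{4-r+2n+\rho}<1 .
\]
The matrix $\Psi(t_0)$ has rank at most $2n<N$, so its determinant is zero. The entries of both matrices have absolute value at most $e^4$. The ultrametric inequality gives
\[
1=|\det\Psi(t)-\det\Psi(t_0)|\le\eta\,e^{4(N-1)}=e^{4N+2n+\rho-r}<1,
\]
which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criteria}}
If one factor has bounded torsion, then $\kappa$ is injective by Proposition \ref{prop:injective}. If $\kappa$ is injective, then so is $\kappa\otimes\Lambda$, because $\Lambda$ is flat. If $\kappa\otimes\Lambda$ is injective, then one factor has bounded torsion by Proposition \ref{prop:kernel}. This proves (1).

If one factor has finite rank, then \eqref{eq:classical} is exact. Its last term is torsion, so $\kappa\otimes\Lambda$ is an isomorphism. The converse is Proposition \ref{prop:cokernel}. This proves (2).

If $\kappa$ is surjective, then so is $\kappa\otimes\Lambda$, and one factor has finite rank by (2). Statement (3) now follows from \eqref{eq:classical}. The last assertion of the theorem holds because finite rank implies bounded torsion. \qed

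\subsection{Concluding remark}
Sections \ref{sec:sequence} and \ref{sec:necessity} use only that $C$ and $C'$ are completions of countably generated free complexes. So Theorems \ref{thm:criteria} and \ref{thm:sequence} also hold for the summands generated by contractible orbits, and over any ground field. They extend beyond Assumption \ref{ass:monotone} in any foundation of Floer theory that provides Proposition \ref{prop:split}; we have not verified that proposition for virtual counts. The examples of Theorem \ref{thm:examples} do use non-contractible orbits.

\appendix

\section{Banach spaces over the Novikov field}

All norms are ultrametric. A Banach space over $\Lambda$ has \emph{countable type} if a countable subset spans a dense subspace. We use the following facts, for which see \cite[Chapter 3]{vR} and \cite[Chapter 2]{PS}.

\begin{enumerate}
\item[(B1)] The open mapping and closed graph theorems hold. Finite-dimensional normed spaces are complete.
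\item[(B2)] Let $0<t<1$. Every finite-dimensional normed space has a basis $(e_j)$ such that
\[
\Big\|\sum_j\lambda_je_j\Big\|\ge t\max_j|\lambda_j|\,\|e_j\|
\]
for all scalars $\lambda_j$. Since $|\Lambda^\times|=\R_{>0}$, we may take $\|e_j\|=1$.
\item[(B3)] Closed subspaces and quotients of a Banach space of countable type have countable type. For each $0<t<1$, every closed subspace of such a space is the image of a projection of norm at most $t^{-1}$. In particular, closed subspaces have closed complements, and a functional on a closed subspace extends to the whole space with its norm multiplied by at most $t^{-1}$.
\end{enumerate}
In the text, (B2) and (B3) are applied with $t=e^{-1}$.

\end{document}
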